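# The Exponential-Time Threshold for Optimal Proof Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far circuit lower bounds can take the search for complex sets with optimal proof systems. We prove the following, where $g$ is any unbounded nondecreasing function.

- If $\mathrm E$ requires nondeterministic circuits of exponential size, then for every $k$ some set in $\mathrm{NE}\setminus\mathrm{NTIME}(2^{kn})$ has an optimal proof system. This holds without oracles and relative to every tally oracle.
- If $\mathrm{coNP}\not\subseteq\text{io-}\mathrm{NP/poly}$, then relative to some tally oracle no set outside $\mathrm{NTIME}(2^{n\,g(n)})$ has an optimal proof system.
- Relative to some algebraic oracle, no set outside $\mathrm{NTIME}(n^{g(n)})$ has an optimal proof system.

The first result reaches far beyond the quasi-polynomial relativization barrier of Egidy and Glaßer, under a standard derandomization hypothesis. The second shows that its bound is sharp for all methods that tolerate tally oracles. These include the Cook–Levin theorem, the PCP theorem, and $\mathrm{IP}=\mathrm{PSPACE}$. The third answers two questions of Egidy and Glaßer and extends their barrier to algebrization. We also show that $\mathrm{TAUT}$ has optimal proof systems relative to all tally oracles if and only if $\mathrm{NP}=\mathrm{coNP}$, and prove similar results for $\mathrm{NP}\cap\mathrm{coNP}$ and disjoint $\mathrm{NP}$-pairs.

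## 1 Introduction

A proof system for a set $L$ is a polynomial-time function onto $L$ [CR79]. It is optimal if no other proof system for $L$ shortens its proofs by more than a polynomial [KP89]. Every nonempty set in $\mathrm{NP}$ has an optimal proof system, and no $\mathrm{coNE}$-hard set has one [Mes99]. Two questions about the remaining sets go back to [KP89, Sad97, KM98, Mes00].

> **Q1:** *Does some set outside $\mathrm{NP}$ have an optimal proof system?*
>
> **Q2:** *Is there, for every time-constructible $t$, such a set outside $\mathrm{NTIME}(t)$?*

**Sufficient conditions.** Messner [Mes00] answers both questions positively if $\mathrm{NP}=\mathrm{coNP}$. Collapses of exponential classes give optimal proof systems for $\mathrm{TAUT}$ [KP89, KMT03]. Chen, Flum, and Müller [CFM14] obtain a set in $\mathrm{NE}\setminus\mathrm{NP}$ with an optimal proof system from the Measure Hypothesis. Their argument uses an immune set, almost all of whose elements are hard. A circuit lower bound only says that each length contains some hard instance, and we know of no earlier result that derives optimal proof systems from one. If proof systems may take advice, then optimal ones exist [CK07, BKM11].

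**Barriers.** Egidy and Glaßer [EG25] construct an oracle relative to which no set outside nondeterministic quasi-polynomial time has an optimal proof system. They ask whether this time bound can be lowered, and whether it can be made an arbitrary superpolynomial function. Egidy constructs an oracle with a positive answer to Q2 and an infinite polynomial hierarchy, and a tally oracle with p-optimal proof systems for $\mathrm{TAUT}$ [Egi26a]. He also gives a sparse oracle without complete disjoint $\mathrm{NP}$-pairs [Egi26b].

**Tally oracles.** The negative oracles above hide their information among exponentially many possible queries. They therefore say nothing about methods that open up a computation, such as local checkability [AIV92].

A tally oracle $T\subseteq 0^*$ cannot hide anything in this way, because a machine can read all of it that is in reach. Relative to $T$, the ordinary set $\mathrm{SAT}$ is $\mathrm{NP}^T$-complete under $\mathrm{FP}^T$-reductions, the PCP theorem holds, and $\mathrm{IP}^T=\mathrm{PSPACE}^T$ (with polynomially bounded queries). Moreover, circuit lower bounds remain lower bounds against machines with oracle $T$. A statement that fails relative to a tally oracle is out of reach of all these tools together. Barriers from restricted classes of oracles are studied in [HLR23, Egi26a].

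### 1.1 Our Contribution

We use two hypotheses about nondeterministic circuits.

- **H1:** There are $D\in\mathrm E$ and $\varepsilon>0$ such that, for all large $m$, the set $D\cap\Sigma^m$ has no nondeterministic circuit of size $2^{\varepsilon m}$.
- **H2:** $\mathrm{coNP}\not\subseteq\text{io-}\mathrm{NP/poly}$. That is, there is $S\in\mathrm{NP}$ such that $\Sigma^n\setminus S$ requires nondeterministic circuits of size $n^{\omega(1)}$.

H1 is the standard hypothesis that yields $\mathrm{AM}=\mathrm{NP}$ [MV05, SU05]. H2 is the almost-everywhere form of $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$.

**Optimal proof systems from circuit lower bounds.**

**Theorem 1.** *Assume H1. For every $k$, some set in $\mathrm{NE}\setminus\mathrm{NTIME}(2^{kn})$ has an optimal proof system. The same holds relative to every tally oracle.*

**A matching barrier.**

**Theorem 2.** *Assume H2, and let $g$ be nondecreasing and unbounded. There is a tally oracle $T$ relative to which no set outside $\mathrm{NTIME}^T(2^{n\,g(n)})$ has an optimal proof system.*

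Together, the two theorems locate a threshold.

**Corollary 3.** *Assume H1 and H2, and let $g$ be nondecreasing. The following are equivalent.*

1. *Relative to every tally oracle, some set outside $\mathrm{NTIME}(2^{n\,g(n)})$ has an optimal proof system.*
2. *The function $g$ is bounded.*

In particular, a positive answer to Q2 that holds relative to all tally oracles would prove $\mathrm{coNP}\subseteq\text{io-}\mathrm{NP/poly}$. Conversely, $\mathrm{NP}=\mathrm{coNP}$ gives such an answer, since this collapse persists relative to tally oracles [LS86] and Messner's theorem relativizes. So, up to advice and infinitely-often simulation, Messner's condition is necessary for any argument of this kind.

**An algebrization barrier.** Write $\tilde A$ for the multilinear extension of a set $A$ (see Section 5).

**Theorem 4.** *Let $g$ be nondecreasing and unbounded. There is a set $A$ such that, relative to $\tilde A$, no set outside $\mathrm{NTIME}(n^{g(n)})$ has an optimal proof system.*

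This answers both questions of [EG25] on the time bound. It also shows that an algebrizing proof of Theorem 1 cannot dispense with a hypothesis.

**Tautologies and promise classes.** Tally oracles also give barriers for central conjectures in Pudlák's program [Pud17], including Razborov's question on complete pairs [Raz94].

**Theorem 5.**

- *(a) $\mathrm{TAUT}$ has an optimal proof system relative to every tally oracle if and only if $\mathrm{NP}=\mathrm{coNP}$.*
- *(b) $\mathrm{NP}\cap\mathrm{coNP}$ has a complete set relative to every tally oracle if and only if $\mathrm{NP}=\mathrm{coNP}$.*
- *(c) If there is a complete disjoint $\mathrm{NP}$-pair relative to every tally oracle, then $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.*

We do not settle Q2 itself, and Theorem 1 is conditional.

### 1.2 Key Challenges and Conceptual Ideas

**Towards Theorem 1.** An optimal proof system must keep up with every sound machine, but it cannot test soundness. We define the set so that it absorbs the claims of all machines that have not yet been caught in an error. The danger is that a machine accepts everything and makes the set trivial.

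To prevent this, a claim made in time $t$ is absorbed only if it passes a filter that is computable in time $t^{O(1)}$ but has no nondeterministic circuit of size about $t$. The filters are nested, which gives optimality. A machine that covers too much must leave some filter, and is then caught.

**Towards Theorem 2.** We follow the plan of [EG25]. The oracle certifies membership of some words much faster than a given machine can. If that is impossible, the set accepted by the machine turns out to be easy.

In a tally oracle, the certificates are visible to the computations they are about. We hide them computationally: a certificate is a positive instance of an $\mathrm{NP}$ problem, and its absence is a negative instance that is hard to refute. H2 lets us replace the second by the first without destroying any relevant accepting path. We then organize the oracle into saturated blocks. A merging lemma for such blocks replaces the recursive repair argument of [EG25].

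## 2 Basic Definitions and Notations

**Words.** Let $\Sigma=\{0,1\}$. Logarithms are binary. We identify a word $y$ with a number below $2^{|y|+1}$. On numbers, $\langle\cdot\rangle$ is an injective polynomial tupling function whose value is at least each argument.

**Machines.** Let $N_1,N_2,\dots$ be a standard enumeration of unclocked nondeterministic oracle machines. We can simulate $t$ steps of $N_e$ on $y$ in time polynomial in $e+t+|y|$. With a fixed tally oracle, this simulation has oracle-free nondeterministic circuits of polynomial size, because the first $t$ oracle bits can be hardwired.

Let $\mathrm{time}_N(y)$ be the length of a shortest accepting path of $N$ on $y$. A set $L$ is in $\mathrm{NTIME}(t)$ if some $N$ accepts $L$ with $\mathrm{time}_N(y)=O(t(|y|))$ for $y\in L$. For time-constructible $t$ this is the usual class.

**Proof systems.** A proof system $f$ *simulates* $f'$ if there is a polynomial $p$ such that every $w$ has some $v$ with $|v|\le p(|w|)$ and $f(v)=f'(w)$. It is *optimal* if it simulates all proof systems with the same range. Relative to an oracle, all proof systems and reductions have access to that oracle. Completeness refers to polynomial-time many-one reductions.

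Let $N_f$ be the machine that, on input $y$, guesses $w$ and accepts if $f(w)=y$. Its time is polynomial in $|y|$ and the length of a shortest $f$-proof of $y$. The following criterion is well known (cf. [Mes99]) and relativizes.

**Lemma 6.** *Let $N$ accept $L\ne\emptyset$. Suppose that for every $N'$ accepting $L$ there is a polynomial $p$ with $\mathrm{time}_N(y)\le p(\mathrm{time}_{N'}(y)+|y|)$ for all $y\in L$. Then $L$ has an optimal proof system.*

*Proof.* Let $f$ map an accepting computation of $N$ to its input, and every other word to a fixed element of $L$. Given a proof system $f'$ for $L$, apply the assumption to $N_{f'}$. ∎

## 3 Sets of Exponential Complexity with Optimal Proof Systems

**Idea of the construction.** A word consists of fields of doubling lengths. The $j$-th filter requires the first $j$ fields to lie in the hard set $D$. If the trusted machines make no error at some length, then a word that passes all filters escapes them. We use such words to run Žák's delayed diagonalization [Žák83].

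Fix $k$ and a tally oracle, possibly empty, to which all machines in this section have access. Let $D$ and $\varepsilon\le1$ be given by H1.

### 3.1 Definitions for the Construction

**Fields and filters.** There is a constant $c\ge 1$ with the following property. For $I\subseteq\{1,\dots,n\}$, a word $u$, and numbers $m\le n$ and $t$, the set
$$\{x\in\Sigma^m \mid \text{some } N_e \text{ with } e\in I \text{ accepts some } y\in\Sigma^n \text{ with prefix } ux \text{ within } t \text{ steps}\}\tag{1}$$
has a nondeterministic circuit of size $(n+t)^c$. Let $\gamma=\varepsilon/(2c)$.

For large $n$ define
$$m_1=\lceil(\log n)/\gamma\rceil,\qquad m_{j+1}=2m_j,\qquad t_j=2^{\gamma m_j}.$$
Let $s$ be maximal with $m_1+\dots+m_s\le n$. Then
$$n\le t_1\le 2n,\qquad t_{j+1}=t_j^2,\qquad 2^{\gamma n/4}\le t_s\le 2^n,\qquad (n+t_j)^c\le 2^{\varepsilon m_j}.\tag{2}$$

Write $y\in\Sigma^n$ as $x_1\cdots x_s z$ with $|x_j|=m_j$, and put
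$$\Pi_j(n)=\{y\in\Sigma^n\mid x_1,\dots,x_j\in D\}.$$
These sets decrease with $j$. Membership in $\Pi_j(n)$ is decidable in time $t_j^{O(1)}$.

**Epochs.** Let $n_0=0$, let $n_1$ be a large constant, and let $n_{r+1}=2^{2^{2^{n_r}}}$ for $r\ge1$. *Epoch* $r\ge1$ consists of the lengths $n$ with $n_r\le n<n_{r+1}$. Let $e(r)$ be the number $e\ge1$ for which $r/2^{e-1}$ is an odd integer. Each $e$ is the value $e(r)$ for a set of epochs of positive density.

**The diagonal set.** Let $P_e(n)$ be the statement that $N_e$ accepts every word of $\Pi_s(n)$ within $2^{(k+1)n}$ steps. For $n$ in epoch $r$ define
$$n\in Z\iff\begin{cases}P_{e(r)}(n+1)&\text{if } n+1<n_{r+1},\\ \neg P_{e(r)}(n_r)&\text{if } n+1=n_{r+1}.\end{cases}$$
Membership $n\in Z$ can be verified in nondeterministic time $2^{O(n)}$. In the first case, list $\Pi_s(n+1)$ and guess an accepting path for each element. In the second case, exhaustive search takes time $2^{2^{O(n_r)}}=O(n)$.

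**The set $L$.** The set $L$ has no words shorter than $n_1$. We define it epoch by epoch. The *trusted machines* of epoch $r$ have their indices in
$$I_r=\{e\le\sqrt r\mid N_e \text{ accepts no } y\notin L \text{ with } |y|<n_{r-1} \text{ within } 2^{|y|} \text{ steps}\}.$$
For $n$ in epoch $r$, let $A_j(n)$ be the set of $y\in\Sigma^n$ that some trusted machine accepts within $t_j$ steps. These sets increase with $j$. Put
$$L\cap\Sigma^n=\bigcup_{j=1}^{s}\bigl(A_j(n)\cap\Pi_j(n)\bigr)\ \cup\ \begin{cases}\Pi_s(n)&\text{if } n\in Z,\\ \emptyset&\text{otherwise.}\end{cases}\tag{3}$$

Exhaustive search computes $L$ below length $n_{r-1}$, and hence $I_r$, in time $2^{2^{O(n_{r-1})}}$. So $I_r$ is computable in time polynomial in $n$.

### 3.2 Properties of the Set

Let $N$ be the machine that computes $I_r$, guesses a term of (3), and verifies membership in that term. It accepts $L$ in time $2^{O(n)}$, so $L\in\mathrm{NE}$. It accepts the words of $A_j(n)\cap\Pi_j(n)$ in time $t_j^{O(1)}$.

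**Claim 7.** *$N$ satisfies the condition of Lemma 6.*

*Proof.* Let $N_e$ accept $L$. Then $e\in I_r$ for all $r\ge e^2$. Consider $y\in L$ whose length $n$ lies in such an epoch, and let $t=\mathrm{time}_{N_e}(y)$.

If $t>t_s$, then the running time $2^{O(n)}$ of $N$ is polynomial in $t$ by (2).

Otherwise let $j$ be least with $t\le t_j$. Then $t_j\le\max(2n,t^2)$ and $y\in A_j(n)$. We claim that $y\in A_i(n)\cap\Pi_i(n)$ for some $i\le j$. If this fails for all $i<j$, then $y$ belongs to a later term of (3). Every such term is contained in $\Pi_j(n)$, so $i=j$ works. Hence $N$ accepts $y$ in time $t_j^{O(1)}$.

The finitely many remaining words affect only the constant term of the polynomial. ∎

Call an epoch *clean* if $A_s(n)\subseteq L$ for all its lengths $n$.

**Claim 8.** *For every $e$ there are infinitely many clean epochs $r$ with $e(r)=e$.*

*Proof.* If epoch $r$ is not clean, then some trusted machine accepts a word $y\notin L$ with $|y|<n_{r+1}$ within $2^{|y|}$ steps. This machine is not trusted in any epoch $r'\ge r+2$. So each machine spoils at most two epochs, and at most $2\sqrt R$ of the first $R$ epochs are not clean. The epochs with $e(r)=e$ have positive density. ∎

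**Claim 9.** *If $n$ lies in a clean epoch, then $\Pi_s(n)\subseteq L$ if and only if $n\in Z$.*

*Proof.* One direction is immediate from (3). If $n\notin Z$, then $L\cap\Sigma^n\subseteq A_s(n)$. So it suffices to find a word in $\Pi_s(n)\setminus A_s(n)$.

Put $A_0(n)=\emptyset$. We choose $x_1,\dots,x_s\in D$ inductively so that no word with prefix $x_1\cdots x_j$ lies in $A_j(n)$. Suppose that $u=x_1\cdots x_{j-1}$ has been chosen. Let $W$ be the set of $x\in\Sigma^{m_j}$ such that some $y\in A_j(n)$ has prefix $ux$.

Such a word $y$ is in $L$, because the epoch is clean. It is not in $A_{j-1}(n)$, by the choice of $u$. Hence it belongs to a term of (3) that is contained in $\Pi_j(n)$, and so $x\in D$. Thus $W\subseteq D\cap\Sigma^{m_j}$.

The set $W$ has the form (1), so by (2) it has a nondeterministic circuit of size $2^{\varepsilon m_j}$. By H1, the inclusion is proper. Choose $x_j\in(D\cap\Sigma^{m_j})\setminus W$.

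After $s$ steps, any word of length $n$ with prefix $x_1\cdots x_s$ is as required. ∎

*Proof of Theorem 1.* Suppose that $N_e$ accepts $L$ in time $O(2^{kn})$. For large $n$, the statement $P_e(n)$ is then equivalent to $\Pi_s(n)\subseteq L$. By Claim 8, there is a large clean epoch $r$ with $e(r)=e$. By Claim 9, $P_e(n)$ is equivalent to $n\in Z$ throughout this epoch. The definition of $Z$ now gives
$$n_r\in Z\iff n_r+1\in Z\iff\dots\iff n_{r+1}-1\in Z\iff n_r\notin Z,$$
a contradiction.

So $L\notin\mathrm{NTIME}(2^{kn})$, and in particular $L\neq\emptyset$. By Claim 7 and Lemma 6, $L$ has an optimal proof system. ∎

## 4 Tally Oracle without Optimal Proof Systems Beyond Exponential Time

**Idea of the construction.** The oracle is divided into stages that are superpolynomially far apart. For a machine $N_k$ and a short word $y$, each stage has a slot that can certify that $N_k$ accepts $y$. A *gap* is a certificate at a stage where $N_k$ has not yet accepted $y$. Infinitely many gaps refute optimality.

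If we cannot create a further gap, then every accepted word must already be accepted at the first stage that has a slot for it. This bounds the complexity of the set.

### 4.1 Preparation of the Oracle Construction

**Hard instances.** Let $S$ be given by H2. We may assume $0^n\notin S$ for all $n$. Fix a nondecreasing unbounded function $\eta\ge0$ such that, for large $n$, the set $\Sigma^n\setminus S$ has no nondeterministic circuit of size $n^{\eta(n)+2}$. Call a nondeterministic circuit *sound* if it accepts no word of $S$.

**Lemma 10.** *For large $n$ there is a nonempty set $U_n\subseteq\Sigma^n\setminus S$ such that every sound circuit of size at most $n^{\eta(n)}$ accepts at most half of $U_n$.*

*Proof.* Otherwise, start with $\Sigma^n\setminus S$ and repeatedly remove more than half of the remaining words by such a circuit. After at most $n+1$ rounds nothing remains. The disjunction of these circuits accepts exactly $\Sigma^n\setminus S$ and has size at most $n^{\eta(n)+2}$, a contradiction. ∎

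**Stages.** Choose a nondecreasing unbounded sequence of integers $c_i\ge8$ such that $c_{i+1}\le c_i+1$, and such that $4^{c_i}\le\min(g(i),\eta(i))$ for all large $i$. Let $b_1\ge2^{c_1}$ be a large integer and put
$$b_{i+1}=c_ib_i,\qquad a_i=2^{b_i},\qquad \lambda_i=b_i/2^{c_i}.$$
Then $a_{i+1}=a_i^{c_i}$ and $\lambda_{i+1}\ge4\lambda_i$. In particular, $\lambda_i\ge i$. For large $i$ we have
$$b_{i+2}=c_ic_{i+1}2^{c_i}\lambda_i\le\lambda_i\,g(i).\tag{4}$$

Let $C$ be the constant from the proof of Lemma 11 below. It depends only on $S$ and the enumeration of machines. For each fixed $w$,
$$\lambda_{i+w}/b_i\le c_{i+w}^{\,w}/2^{c_{i+w}}\to0\qquad\text{and}\qquad b_{i+w+1}/b_i\le(c_i+w)^{w+1}=o(4^{c_i}).$$
Hence there is a nondecreasing unbounded sequence $w_i\in\mathbb N$ with $w_{i+1}\le w_i+1$ such that, whenever $w_i\ge1$,
$$\lambda_{i+w_i}\le b_i/100\qquad\text{and}\qquad C\,b_{i+w_i+1}\le b_i\,\eta(a_i).\tag{5}$$

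**Slots.** A *slot of stage $i$* is a triple $(i,k,y)$ with $1\le k\le\lambda_i$ and $|y|\le\lambda_i$. There are at most $2^{3\lambda_m+1}$ slots of stage at most $m$.

The *content* of a slot of stage $i$ is a list of $a_i$ words of length $a_i$. It is *active* if at least one of these words is in $S$. The $p$-th bit of the content of $(i,k,y)$ is stored in the oracle as the membership of $0^{\langle a_i,k,y,p\rangle}$. The oracle contains no other words.

Each slot $\sigma$ will have an inactive *default content* $\beta(\sigma)$. A *configuration* $x$ of height $m$ assigns to each slot of stage at most $m$ either its default content or an active content. We identify $x$ with the finite tally set that stores it. Let $\mathrm{Act}(x)$ be its set of active slots.

A slot $(i,k,y)$ with $i\le m$ is *proved* in $x$ if $N_k^x$ accepts $y$ in fewer than $a_{i+1}$ steps. Let $F(x)$ be the set of proved slots. We use two observations throughout.

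- Whether a slot of stage $i$ is proved depends only on the contents of the stages up to $i$.
- If $(i,k,y)$ is proved and $i\le j\le m$, then $(j,k,y)$ is proved.

**Lemma 11 (Activation).** *The default contents can be chosen so that the following holds. Let $\sigma$ be a slot of stage $i$, where $w_i\ge1$, and let $x$ be a configuration of height $m$ with $i\le m\le i+w_i$. Then there is a configuration $x'$ of height $m$ that agrees with $x$ below stage $i$ and satisfies*
$$\mathrm{Act}(x')=\mathrm{Act}(x)\cup\{\sigma\}\qquad\text{and}\qquad F(x')\supseteq F(x).$$

The contents of slots that were already active may change in the stages $i,\dots,m$.

*Proof.* Choose all words of all default contents independently, those of stage $i$ uniformly from $U_{a_i}$.

A *request* at a stage $i$ with $w_i\ge1$ consists of:

- a slot $\sigma$ of stage $i$ and a number $m$ with $i\le m\le i+w_i$;
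- an assignment $v$ of arbitrary contents to the slots below stage $i$;
- a set $B$ of slots of stages $i,\dots,m$, with $\sigma\notin B$;
- a set $G$ of slots of stage at most $m$.

A request defines a predicate $Q$ on contents $z$ for $\sigma$. We let $Q(z)$ hold if the slots in $B$ can be given active contents such that all slots in $G$ are proved. Here the stages below $i$ hold $v$, the slot $\sigma$ holds $z$, and all other slots up to stage $m$ hold their defaults.

The predicate $Q$ does not depend on $\beta(\sigma)$. A nondeterministic circuit computes it by guessing the contents for $B$, witnesses that they are active, and an accepting path for each slot in $G$. This circuit has size at most $a_{m+1}^{\,C}$ for a constant $C$. By (5), the size is at most $a_i^{\eta(a_i)}$.

Call the request *bad* if $Q(\beta(\sigma))$ holds but $Q(z)$ fails for every active $z$. Fix all defaults other than $\beta(\sigma)$, and suppose that $Q$ rejects every active $z$. For each position $p\le a_i$, consider the set of words that occur at position $p$ of some list satisfying $Q$. This set is disjoint from $S$. A circuit of the same size accepts it, by guessing the other words of the list. By Lemma 10, it contains at most half of $U_{a_i}$. The $a_i$ words of $\beta(\sigma)$ are independent, so the request is bad with probability at most $2^{-a_i}$.

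We now count the requests at stage $i$. By (5), there are at most $\sqrt{a_i}$ slots of stage at most $i+w_i$, and at most $\sqrt{a_i}$ choices of $m$. The assignment $v$ has at most
$$2^{3\lambda_{i-1}+1}a_{i-1}^2\le a_{i-1}^4\le\sqrt{a_i}$$
bits, and is empty if $i=1$. So there are at most $a_i2^{3\sqrt{a_i}}\le2^{a_i/2}$ requests. Since $\sum_i2^{-a_i/2}<1$, some choice of defaults has no bad request. Fix such a choice.

Let $x$ and $\sigma$ be given. If $\sigma$ is active, take $x'=x$. Otherwise form the request in which $v$ is the part of $x$ below stage $i$, $B$ is the set of active slots of stages $i,\dots,m$, and $G=F(x)$. The configuration $x$ witnesses $Q(\beta(\sigma))$. Therefore $Q(z)$ holds for some active $z$, and the corresponding contents form $x'$. ∎

**Blocks.** Let $p$ be a configuration of height $l$. An *extension* of $p$ is a configuration of some height $m>l$ that agrees with $p$ up to stage $l$. It is *justified* if, for each of its active slots $(i,k,y)$ with $i>l$, the slot $(m,k,y)$ is proved.

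For extensions $x,x'$ of $p$ of equal height, write $x\preceq x'$ if
$$\mathrm{Act}(x)\subseteq\mathrm{Act}(x'),\qquad F(x)\subseteq F(x'),\qquad \mathrm{Act}(x')\setminus\mathrm{Act}(x)\subseteq F(x').$$
This relation is reflexive and transitive. If $x$ is justified and $x\preceq x'$, then $x'$ is justified.

A *block over $p$* is a justified extension $x$ that is *saturated*: $x\preceq x'$ implies $F(x')=F(x)$. Every justified extension $x$ has a block $x'\succeq x$, namely one that maximizes $|F(x')|$. In particular, there is a block of height $l+1$, because filling stage $l+1$ with defaults gives a justified extension.

A *gap for $k$* is a slot $(i,k,y)$ that is active and not proved. A slot $(i,k,y)$ is *late* if it is not proved but $(i+1,k,y)$ is.

**Lemma 12 (Merging).** *Let $p$ have height $l$. Let $x_1$ be a block over $p$ of height $m_1$, and let $x_2$ be a block over $x_1$ of height $m_2$. Suppose that $\sigma=(i,k,y)$ is late in $x_2$, where $l<i\le m_1$ and $m_2\le i+w_i$. Then there is a block over $p$ of height $m_2$ in which $\sigma$ is a gap.*

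*Proof.* Note that $w_i\ge1$. Apply Lemma 11 to $x_2$ and $\sigma$, and call the result $x'$. It extends $p$.

The extension $x'$ is justified. Indeed, for every slot $(i',k',y')$ with $i'>l$ that is active in $x_2$, we have $(m_2,k',y')\in F(x_2)\subseteq F(x')$. The same holds for $\sigma$, because $\sigma$ is late.

Let $x^*\succeq x'$ be a block over $p$. The slot $\sigma$ is active in $x^*$. Suppose that it is also proved. Then every slot that is active in $x^*$ but not in $x_2$ is proved in $x^*$, so $x_2\preceq x^*$.

Let $x^{**}$ be the restriction of $x^*$ to the stages up to $m_1$. Restriction does not change which of the remaining slots are active or proved. Hence $x_1\preceq x^{**}$, while $\sigma\in F(x^{**})\setminus F(x_1)$. This contradicts the saturation of $x_1$. So $\sigma$ is a gap in $x^*$. ∎

### 4.2 Oracle Construction

Call a block over a configuration of height $l$ *$e$-short* if its height is at most $l+w_{l+1}/3^e$. Fix a sequence $k(1),k(2),\dots$ in which every positive integer occurs infinitely often.

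We construct configurations $p_e$ of heights $l_e$ with $w_{l_e+1}\ge3^{e+1}$. To obtain $p_0$, start with the empty configuration and add blocks of one stage each until this inequality holds.

**Task $e\ge1$.** Check whether $p_{e-1}$ can be extended by a finite sequence of $e$-short blocks so that there is a gap for $k(e)$ at a stage above $l_{e-1}$. If so, make such an extension and say that the task *succeeds*. In either case, continue with one or more blocks of one stage each until the height $l$ satisfies $w_{l+1}\ge3^{e+1}$. The result is $p_e$.

All blocks added in task $e$ are $e$-short. Let $T=\bigcup_e p_e$. This is a tally set. A slot is active or proved in $T$ exactly if it is so in any $p_e$ that contains its stage.

### 4.3 Properties of the Oracle

**Claim 13.** *If task $e$ fails, then $T$ has no late slot $(i,k(e),y)$ with $i>l_e$.*

*Proof.* Suppose that there is one. Let $x_1$ be the block of the construction that adds stage $i$, say over $p$, and let $x_2$ be the next block. Let $l,m_1,m_2$ be the heights of $p,x_1,x_2$.

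Both blocks were added after task $e$, so both are $(e+1)$-short. Since $w_{m_1+1}\le w_{l+1}+(m_1-l)\le2w_{l+1}$, we obtain
$$m_2-l\le\frac{w_{l+1}+w_{m_1+1}}{3^{e+1}}\le\frac{w_{l+1}}{3^e}.$$
In particular, $m_2\le i+w_i$. Lemma 12 gives an $e$-short block over $p$ with a gap for $k(e)$ at stage $i$. The configuration $p$ arises from $p_{e-1}$ by $e$-short blocks. So task $e$ succeeds, a contradiction. ∎

**Claim 14.** *If a task $e$ with $k(e)=k$ fails, then the set accepted by $N_k^T$ is in $\mathrm{NTIME}^T(2^{n\,g(n)})$.*

*Proof.* Let $y$ be a sufficiently long word accepted by $N_k^T$, and let $i$ be least with $|y|\le\lambda_i$. Then $i>l_e$, and $(i,k,y)$ is a slot. The slot $(j,k,y)$ is proved for all large $j$. By Claim 13 and downward induction on $j$, the slot $(i,k,y)$ is proved.

So $N_k^T$ accepts $y$ in fewer than $2^{b_{i+1}}$ steps. Since $i-1\le\lambda_{i-1}<|y|$, inequality (4) gives
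$$b_{i+1}\le\lambda_{i-1}\,g(i-1)\le|y|\,g(|y|).\qquad∎$$

*Proof of Theorem 2.* Let $f$ be a proof system relative to $T$ for a set $L\notin\mathrm{NTIME}^T(2^{n\,g(n)})$, and let $N_k=N_f$. By Claim 14, all tasks $e$ with $k(e)=k$ succeed. So $T$ has gaps for $k$ at infinitely many stages.

Define $f'$ by adding the following proofs to those of $f$. A new proof of $y$ consists of a word $0^a$ with $|y|\le\log a$, together with a witness that the list stored at the positions $\langle a,k,y,p\rangle$, $p<a^2$, is active. These positions are polynomial in $a$, so $f'\in\mathrm{FP}^T$.

If the positions do not belong to a slot, then the list consists of zeros and is inactive. If they belong to an active slot, then $N_k^T$ accepts $y$, because all blocks are justified. Hence $f'$ is a proof system for $L$.

For a gap $(i,k,y)$, the word $y$ has an $f'$-proof of length $a_i^{O(1)}$. On the other hand, $\mathrm{time}_{N_k^T}(y)\ge a_{i+1}=a_i^{c_i}$, where $c_i\to\infty$ and $|y|\le a_i$. So the shortest $f$-proofs of these words are superpolynomial in $a_i$. Thus $f$ does not simulate $f'$. ∎

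## 5 Algebraic Oracle with an Arbitrary Superpolynomial Bound

**Idea of the construction.** The blocks and tasks of Section 4 depend only on the Activation Lemma and the two observations preceding it. For algebraic oracles, activation follows from linear algebra, as in [AW09, AB18]. This allows exponentially more slots per stage.

For $A\subseteq\Sigma^*$, a query to $\tilde A$ specifies $n$ and $q$ in unary, a point $v\in\mathrm{GF}(2^q)^n$, and an index $p$. The answer is bit $p$, in a fixed basis, of the value at $v$ of the multilinear extension of the characteristic function of $A\cap\Sigma^n$. Each answer is a $\mathrm{GF}(2)$-linear function of this characteristic function. Membership in $A$ is decidable with one query.

*Proof of Theorem 4.* Choose the parameters as in Section 4.1, with $\eta(n)=\log n$ and $C=1$. Put $\Lambda_i=2^{\lambda_i}$.

The slots of stage $i$ are now the triples $(i,k,y)$ with $k,|y|\le\Lambda_i$. The content of a slot is a subset of $\Sigma^{a_i}$. The default is $\emptyset$, and every other content is active. For each $z$ in the content, $A$ contains a standard encoding of $(0^{a_i},k,y,z)$ as a word. Machines query $\tilde A$.

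Both observations still hold. In particular, a computation of fewer than $a_{i+1}$ steps depends only on words of $A$ shorter than $a_{i+1}$, and these belong to stages up to $i$.

We verify the Activation Lemma for an inactive slot $\sigma$ of stage $i$. Fix an accepting path of fewer than $a_{j+1}$ steps for each proved slot of each stage $j\le m$. There are at most $2^{3\Lambda_m+1}$ slots. By (5), we have $\Lambda_m\le a_i^{1/100}$ and $b_{m+1}\le b_i^2$. So the paths ask at most
$$2^{3a_i^{1/100}+1+b_i^2}<2^{a_i}$$
queries in total.

View the content of $\sigma$ as a vector in $\mathrm{GF}(2)^{2^{a_i}}$. That an answer remains unchanged is a homogeneous linear equation in this vector. There are fewer equations than unknowns, so some nonzero content preserves all paths. This proves the Activation Lemma.

Lemma 12, the construction, and Claim 13 now apply unchanged. In Claim 14, take $i$ least with $|y|\le\Lambda_i$. By (4), the running time is below
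$$a_{i+1}\le\Lambda_{i-1}^{\,g(i-1)}\le|y|^{g(|y|)}.$$

Finally, the new proofs of $f'$ are the triples $(0^a,y,z)$ for which $(0^a,k,y,z)$ is encoded in $A$. They are sound because all blocks are justified. At a gap of stage $i$ they have length $a_i^{O(1)}$, since $|y|\le\Lambda_i\le a_i$. The rest of the proof of Theorem 2 is unchanged. ∎

## 6 Tally Oracles for Tautologies and Promise Classes

**Idea of the construction.** If a candidate cannot be spoiled by any extension of the oracle, then it remains correct when we merely pretend that an instance is stored there. If it also handles every stored instance, we obtain an oracle-free collapse. Pretending in this way is the idea behind the first oracle of [EG25].

*Proof of Theorem 5.* If $\mathrm{NP}=\mathrm{coNP}$, then $\mathrm{TAUT}$ has a polynomially bounded proof system, which is optimal relative to every oracle. Moreover, for tally $T$ we have $\mathrm{NP}^T=\mathrm{coNP}^T$, and $\mathrm{SAT}$ is complete for this class. It remains to prove the three "only if" statements. We treat them in parallel.

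**Definitions.** The cases differ as follows.

| Case | Candidate | Faulty if | Admissible instance |
|---|---|---|---|
| (a) | clocked $\mathrm{FP}$ oracle transducer | it outputs a non-tautology | a tautology |
| (b) | pair of clocked $\mathrm{NP}$ oracle machines | their languages are not complementary | a pair of formulas, exactly one satisfiable |
| (c) | as in (b) | their languages intersect | a pair of formulas, at most one satisfiable |

Instances can be padded. The oracle stores an array whose entry in column $e$ and row $a$ is either empty or an instance of length $a$. The entry is stored, with a flag bit, at the positions $\langle e,a,p\rangle$ for $p\le a$.

A *condition* is a finite array together with a height $h$ above all its occupied rows. Extensions add entries only in rows at least $h$. Raising $h$ therefore preserves any finite set of computations. Once a column is *reserved*, only admissible instances may be added to it.

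**Construction.** Treat the tasks $(e,j)$ in an order in which $(e,0)$ precedes all $(e,j)$ with $j\ge1$.

*Task $(e,0)$.* If some permitted finite extension makes candidate $e$ faulty, take it, preserve the fault, and cancel the remaining tasks for $e$. Otherwise reserve column $e$.

*Task $(e,j)$, $j\ge1$.* For an instance $z$ with $|z|\ge h$, let $p_z$ be the current array with $z$ added to column $e$. Search for an admissible $z$ with the following property relative to $p_z$.

- In case (a), candidate $e$ has no proof of $z$ of length at most $|z|^j+j$.
- In cases (b) and (c), one of the two formulas of $z$ is satisfiable, but the corresponding machine of candidate $e$ rejects the output of the $j$-th clocked $\mathrm{FP}$ oracle transducer on $0^{|z|}$.

If there is such a $z$, pass to $p_z$ and preserve the computations involved.

**If all searches succeed.** Let $T$ be the resulting oracle, and consider a candidate $e$ that is not faulty relative to $T$. Its column was reserved. Ignore the finitely many rows below the height at that time.

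In case (a), suppose that the candidate is a proof system for $\mathrm{TAUT}$. Extend it by accepting $0^a$ as a proof of the entry in row $a$, if there is one. The candidate does not simulate this system.

In cases (b) and (c), let $W_1$ and $W_2$ contain $0^a$ if the first, respectively second, formula in row $a$ is satisfiable. Then $(W_1,W_2)$ is a disjoint $\mathrm{NP}^T$-pair that does not reduce to the candidate. In case (b), we also have $W_1\in\mathrm{coNP}^T$. A reduction of $W_1$ to the first language of the candidate would reduce $(W_1,W_2)$ to the candidate, so there is none.

Thus, relative to $T$, no candidate is optimal or complete.

**If a search fails.** The candidate is not faulty relative to any $p_z$, *even for inadmissible $z$*, because $p_z$ was a permitted extension in task $(e,0)$. Given $z$, the oracle $p_z$ can be simulated in polynomial time without an oracle.

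In case (a), a padded formula $z$ is a tautology if and only if it has a proof of length at most $|z|^j+j$ relative to $p_z$. Hence $\mathrm{NP}=\mathrm{coNP}$.

In cases (b) and (c), simulating the transducer and the two machines relative to $p_z$ gives disjoint sets $X,Y\in\mathrm{NP}$. A pair $(\varphi,\psi)$ is in $X$ if only $\varphi$ is satisfiable, and in $Y$ if only $\psi$ is satisfiable.

In case (b), the sets are complementary. As in [Sel79], fix the variables of a formula one at a time. Take the first restriction if the pair of restrictions is in $X$, and the second otherwise. This preserves satisfiability, so $\mathrm{SAT}\in\mathrm P^X\subseteq\mathrm{coNP}$.

In case (c), we use the tournament argument of [Ko83, HNOS96]. Say that $\varphi$ *beats* $\psi$ if $(\varphi,\psi)\in X$ and $(\psi,\varphi)\in Y$. This is an $\mathrm{NP}$ relation, and it never holds in both directions. So every nonempty finite set of satisfiable formulas has a member that beats at most half of the set.

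Start with the satisfiable formulas of length $n$. Choose such a member, keep only the formulas that it beats, and repeat. This gives at most $n+1$ satisfiable formulas such that no satisfiable formula of length $n$ is beaten by all of them. Every unsatisfiable formula is beaten by all of them. With these formulas as advice, $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. ∎

## 7 Conclusion and Open Questions

Under a standard circuit lower bound, sets with optimal proof systems exist outside $\mathrm{NTIME}(2^{kn})$ for every $k$. Under a second one, no argument that holds relative to all tally oracles can go further. Unless H2 fails, a positive answer to Q2 must therefore use a property of computation that a tally oracle destroys, such as the short description of a very long computation. By Theorem 4, it must also avoid algebrization.

Several questions remain.

- Can H1 be removed from Theorem 1 by a non-algebrizing argument? Our proof uses it as an almost-everywhere time hierarchy, and such hierarchies fail for nondeterministic time relative to an oracle [BFS09].
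- What is the threshold for p-optimal proof systems? Theorems 2 and 4 apply to them, but the simulation in Claim 7 may need an accepting path that is hard to find.
- Can the oracles be made computable within the exponential hierarchy, as the framework of [HLR23] requires?
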